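\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bv}{\mathbf v}
\newcommand{\SW}{\operatorname{SW}}

\begin{document}

\title{The inverse problem for distance-based indices of trees}
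\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $k\ge2$ and a weight $f\colon\N\to\N_0$, consider the index
\[
 W_{k,f}(T)=\sum_{\substack{S\subseteq V(T)\\ |S|=k}}f(d_T(S))
\]
of a tree $T$, where $d_T$ is the Steiner distance. We prove a local--global principle for every weight outside an explicit family with at most three parameters: a large integer is a value of $W_{k,f}$ if and only if it is a value modulo one fixed integer. For polynomial weights, trees of maximum degree three suffice. Among polynomial weights with $f(0)=0$ and no fixed prime divisor, the Steiner--Wiener indices of odd order are the only indices that miss infinitely many positive integers. We also prove local--global principles for prescribing many indices at once, and for prescribing the whole distance distribution of a tree of bounded diameter.
\end{abstract}

\maketitle

\section{Introduction}

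A topological index attaches a number to a molecular graph, and its inverse problem asks which numbers arise. The question comes from the design of compounds with prescribed properties \cite{Goldman}, and many of the indices used for this purpose are built from distances. For a tree $T$ and a non-empty set $S\subseteq V(T)$, the \emph{Steiner distance} $d_T(S)$ is the number of edges of the smallest subtree containing $S$. For $k\ge2$ and a function $f$ on the positive integers, put
\[
 W_{k,f}(T)=\sum_{\substack{S\subseteq V(T)\\ |S|=k}}f(d_T(S)),
 \qquad
 \cT_{k,f}=\{W_{k,f}(T):T\text{ is a finite tree}\}.
\]
For $k=2$ these are the Wiener-type invariants \cite{SWW}. The weights $d$, $\binom{d+1}2$ and $1/d$ give the Wiener, hyper-Wiener and Harary indices. For general $k$, the weight $f(d)=d$ gives the Steiner--Wiener index $\SW_k$ of Li, Mao and Gutman \cite{LMG}.

The work closest to ours concerns the weight $f(d)=d$. Wagner \cite{Wagner} and Wang and Yu \cite{WangYu} proved that every large integer is the Wiener index of a tree. Wagner, Wang and Yu \cite{WWY} extended this to \emph{subcubic} trees, those of maximum degree at most three. Bernert and Shaw \cite{BS} showed that $\SW_k$ takes all large values on connected graphs. For trees, Beker and Mrazovi\'c \cite{BM} discovered a dichotomy. If $k$ is even, all large values occur. If $k$ is odd, the values are, up to a set of density zero, the integers $N$ with a divisor in $(N^{1/(k+1)},N^{1/k}]$.

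These results raise three questions. Which of the two behaviours is typical for a distance-based index? What survives when the degrees are bounded, as they are in a molecule? Can several indices be prescribed at the same time? We address all three.

Call $f$ \emph{$k$-degenerate} if its restriction to $\{k,k+1,\dots\}$ has period $2$ (when $k=2$), is constant (when $k\ge4$ is even), or is affine (when $k$ is odd). Our first result makes no assumption on the growth or regularity of the weight.

\begin{theorem}\label{t:main}
Let $k\ge2$ and suppose that $f\colon\N\to\N_0$ is not $k$-degenerate. Then there is $g\in\N$ such that a sufficiently large integer $N$ lies in $\cT_{k,f}$ if and only if $N\equiv W_{k,f}(T)\pmod g$ for some tree $T$. Moreover:
\begin{enumerate}
\item If $k=2$, one can take $g=\gcd\{f(d+2)-f(d):d\ge2\}$, and the condition is that
\begin{equation}\label{e:local2}
 N\equiv f(2)\Bigl(\binom a2+\binom b2\Bigr)+f(3)\,ab+\bigl(f(1)-f(3)\bigr)(a+b-1)\pmod g
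\end{equation}
for some integers $a,b$.
\item If $k\ge3$ and there is no prime modulo which $f$ is eventually constant, then $\cT_{k,f}$ is cofinite.
\end{enumerate}
\end{theorem}

If $f$ is $2$-degenerate, then $W_{2,f}(T)$ equals the right-hand side of \eqref{e:local2}, where $a,b$ are the sizes of the colour classes of $T$. So for $k=2$ we have an explicit answer for every $f$, up to finitely many integers. Congruence obstructions do occur: for $k=2$ and $f(d)=d^2+2$, the large values are exactly the integers $N\not\equiv1\pmod4$.

None of the three degenerate families can be removed from the statement. The weight $f=1$ gives $\binom nk$. For $k=2$, the indicator function of the even integers gives sums of two triangular numbers. For odd $k$, the weight $f(d)=d$ gives the set found in \cite{BM}. Each of these sets is infinite but contains no infinite arithmetic progression.

Next, let $\cS_{k,f}\subseteq\cT_{k,f}$ be the set of values taken on subcubic trees.

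\begin{theorem}\label{t:subcubic}
Let $k\ge2$ and let $f$ be a non-constant polynomial with $f(\N)\subseteq\N_0$.
\begin{enumerate}
\item If $k$ is even or $\deg f\ge2$, then $\cT_{k,f}\setminus\cS_{k,f}$ is finite.
\item Suppose that $f(0)=0$ and that no prime divides all values of $f$. Then $\cS_{k,f}$ is cofinite unless $k$ is odd and $f(d)=d$.
\item If $k$ is odd and $f(d)=d$, then $\cT_{k,f}\setminus\cS_{k,f}$ has density zero.
\end{enumerate}
\end{theorem}

In particular, every large integer is the hyper-Wiener index of a subcubic tree, and both main theorems of \cite{BM} hold for subcubic trees.

Every index with a polynomial weight is a linear combination of the moments
\[
 M_{k,j}(T)=\sum_{|S|=k}\binom{d_T(S)}j .
\]
Call a pair $(k,j)$ with $k\ge2$ and $j\ge1$ \emph{regular} unless $k$ is odd and $j=1$. The excluded moments are determined by the regular ones and by the number $n$ of vertices; for example, $2M_{3,1}=(n-2)M_{2,1}$. Our third result shows that there are no other algebraic relations, and that a local--global principle holds on a dense open part of the feasible region. For a finite set $\cJ$ of regular pairs, write
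\[
 \bM(T)=(M_{k,j}(T))_{(k,j)\in\cJ},\qquad
 \|\bv\|_n=\max_{(k,j)\in\cJ}|v_{k,j}|/n^{k+j}.
\]

\begin{theorem}\label{t:joint}
For every finite set $\cJ$ of regular pairs there is $g\in\N$ with the following property. For every $\varepsilon>0$ there is $c>0$ such that, for each subcubic tree $T$ with a sufficiently large number $n$ of vertices, there is an $n$-vertex subcubic tree $T^*$ for which:
\begin{enumerate}
\item $\|\bM(T^*)-\bM(T)\|_n\le\varepsilon$;
\item a vector $\bv\in\Z^{\cJ}$ with $\|\bv-\bM(T^*)\|_n\le c$ is the moment vector of an $n$-vertex subcubic tree if and only if $(n,\bv)\equiv(|T_0|,\bM(T_0))\pmod g$ for some tree $T_0$.
\end{enumerate}
In particular, $\bM$ takes $\asymp_{\cJ} n^{\sum_{(k,j)\in\cJ}(k+j)}$ values on $n$-vertex subcubic trees.
\end{theorem}

Finally, one may try to prescribe all Wiener-type invariants at once, or equivalently the Hosoya polynomial \cite{Hosoya}. For a tree of diameter at most $2r$, let $\bN(T)=(N_2,\dots,N_{2r})$, where $N_d$ counts the pairs of vertices at distance $d$. Say that an integer vector $(v_2,\dots,v_{2r})$ is \emph{$n$-admissible} if
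\[
 \sum_{d=2}^{2r}v_d=\binom{n-1}2
 \qquad\text{and}\qquad
 n-1+\sum_{d\text{ odd}}v_d=a(n-a)\ \text{ for some }a\in\Z .
\]
Since trees are bipartite, $\bN(T)$ is $|T|$-admissible. This turns out to be the only arithmetic constraint.

\begin{theorem}\label{t:hosoya}
For $r\ge2$ and $\varepsilon>0$ there is $c>0$ such that the following holds for large $n$. For every $n$-vertex tree $T$ of diameter at most $2r$ there is another such tree $T^*$, with $\|\bN(T^*)-\bN(T)\|_\infty\le\varepsilon n^2$, such that every $n$-admissible vector within $cn^2$ of $\bN(T^*)$ is the distance distribution of an $n$-vertex tree of diameter at most $2r$. In particular, these trees have $\asymp_r n^{4r-5}$ distinct Hosoya polynomials.
\end{theorem}

\subsection*{Overview of the arguments.}
As in \cite{BM}, we construct families of independent switches, that is, local modifications of a tree, whose effects add up to every element of a long progression. The switches of \cite{BM} rely on writing $\SW_k$ as a sum over edges. For non-linear $f$ there is no such formula, and distant modifications interact.

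We therefore attach two generating functions $L$ and $\Phi$ to a rooted forest, both additive under disjoint union. The first records everything that the rest of the tree can see of the forest. If two forests have the same $L$ to the appropriate order, then exchanging them changes the index by an amount which is read off from $\Phi$ and is independent of the surrounding tree.

We produce such pairs by taking $k$-fold differences, in the manner of the easier Waring problem \cite{Wright}. Their effect is governed by the polynomial $\kappa_k(\xi)+1-\xi$, where $\kappa_k(\xi)$ is the $k$th cumulant of a Bernoulli variable with mean $\xi$. The degenerate weights correspond to zeros of this polynomial at roots of unity. It has a double zero at $\xi=1$ exactly when $k$ is odd, which accounts for the dichotomy of \cite{BM}.

In a subcubic tree we cannot join many forests at one vertex, so additivity holds only up to lower-order terms. We remove these terms one degree at a time by differencing in a scale parameter. Congruence conditions are met by observing that, modulo any integer, the operations which build a tree generate a finite group. Finite-state arguments of this kind have been applied to independent sets in trees \cite{WagnerEven,Law}.

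\subsection*{Organisation of the paper.}
Section~\ref{s:prelim} introduces the generating functions and switches, and Section~\ref{s:main} proves Theorem~\ref{t:main}. Section~\ref{s:switch} constructs switches for subcubic trees, which Section~\ref{s:subcubic} uses to prove Theorem~\ref{t:subcubic}(1),(2) and Theorem~\ref{t:joint}. Sections~\ref{s:odd} and~\ref{s:hosoya} prove Theorem~\ref{t:subcubic}(3) and Theorem~\ref{t:hosoya}. Section~\ref{s:further} discusses what remains open.

\subsection*{Notation.}
We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The number of vertices of $T$ is $|T|$, and $[x^i]$ extracts a coefficient. In identities between power series, $O(x^i)$ denotes an element of $x^i\Q[q][[x]]$. Elsewhere $O$, $\ll$ and $\asymp$ have their usual meanings, with constants that may depend on the fixed data $k,f,\cJ,r$.

\section{Preliminaries}\label{s:prelim}

A \emph{forest} is a finite, possibly empty, multiset of rooted trees. We identify a rooted tree with the forest consisting of it alone, and write $\cF+\cG$ for the disjoint union. Let $\tau(\cF)$ be the rooted tree obtained by joining a new root $\rho$ to the roots of $\cF$. Thus $P_e=\tau^e(\emptyset)$ is the path with $e$ vertices. The \emph{depth} of $\cF$ is the largest distance from $\rho$ in $\tau(\cF)$. With Steiner distances measured in $\tau(\cF)$, define
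\[
 A_\cF=\sum_{S\subseteq V(\cF)}x^{|S|}q^{d(S\cup\{\rho\})},\qquad
 B_\cF=\sum_{\emptyset\ne S\subseteq V(\cF)}x^{|S|}q^{d(S)},
\]
and
\[
 C_\cF=B_\cF-A_\cF+1,\qquad L_\cF=\log A_\cF,\qquad \Phi_\cF=L_\cF+C_\cF .
\]
Rooted and unrooted polynomials like $A$ and $B$ also appear in the reconstruction problem studied in \cite{Lin}. For a tree $T$, the polynomial $B_T$ does not depend on the root, and
\[
 W_{k,f}(T)=\Lambda_f\bigl([x^k]B_T\bigr),
\]
where $\Lambda_f$ is the linear map sending $q^d$ to $f(d)$ for $d\ge1$, and $1$ to $0$.

\begin{lemma}\label{l:rules}
We have $A_{\cF+\cG}=A_\cF A_\cG$ and $C_{\cF+\cG}=C_\cF+C_\cG$, so $L$ and $\Phi$ are additive. Moreover, with $Z=(1+x)A_\cF-1$,
\[
 A_{\tau(\cF)}=1+qZ,\qquad B_{\tau(\cF)}=Z+C_\cF,\qquad C_{\tau(\cF)}=C_\cF-(q-1)Z .
\]
\end{lemma}

\begin{proof}
The subtree spanned by $S\cup\{\rho\}$ splits at $\rho$, so $A$ is multiplicative. A non-empty $S$ has $d(S)=d(S\cup\{\rho\})$ unless it lies in a single tree of the forest, so $C$ is additive. The sets containing $\rho$ contribute $xA_\cF$ to $B_{\tau(\cF)}$, whence $B_{\tau(\cF)}=B_\cF+xA_\cF=Z+C_\cF$. Finally, $Z$ enumerates the non-empty $S\subseteq V(\tau(\cF))$ by $d(S\cup\{\rho\})$, and reaching a further new root costs one edge.
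\end{proof}

A \emph{switch} is an ordered pair $\cX=(\cX^+,\cX^-)$ of forests. Its size is $|\cX^+|+|\cX^-|$. Switches are added componentwise, and $-\cX=(\cX^-,\cX^+)$. We put $L_\cX=L_{\cX^+}-L_{\cX^-}$ and define $C_\cX$ and $\Phi_\cX$ in the same way. If $\cX^-$ consists of some of the branches at a vertex of a tree, then \emph{applying} $\cX$ means replacing these branches by $\cX^+$. This changes the number of vertices by the value of $[x]L_\cX$ at $q=1$.

\begin{lemma}\label{l:effect}
If $T'$ is obtained from $T$ by applying $\cX$, then
\[
 B_{T'}-B_T=\Phi_\cX+O(x)\cdot L_\cX .
\]
In particular, if $k\ge 2$ and $L_\cX=O(x^k)$, then $|T'|=|T|$ and $[x^k](B_{T'}-B_T)=[x^k]\Phi_\cX$, whatever the rest of the tree may be.
\end{lemma}

\begin{proof}
Root both trees at the vertex where the switch is applied. By Lemma~\ref{l:rules}, $B_{\tau(\cF)}=\Phi_\cF+H(L_\cF)$, where $H(z)=(1+x)e^z-1-z$. The derivative $H'(z)=(1+x)e^z-1$ is $O(x)$ whenever $z=O(x)$. Now use the additivity of $L$ and $\Phi$.
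\end{proof}

We shall often use a trivial estimate. If two trees with at most $n$ vertices have a common subtree which omits at most $s$ vertices of each, then their values of $M_{k,j}$ differ by $O(sn^{k+j-1})$. Our last preliminary is a form of the overlapping-intervals argument used in \cite{BS,BM}.

\begin{lemma}\label{l:climb}
Let $D,g\in\N$, and let $b(\nu,s)$, for $\nu\in\N$ and $s\in\N_0$, be integers in one residue class modulo $g$. Suppose that, uniformly in $\nu$ and $s$,
\[
 b(\nu,0)\ll2^{D\nu},\qquad b(\nu,s+1)-b(\nu,s)\ll(2^\nu+s)^{D-1},\qquad b(\nu,s)\gg s^D\ \text{ for large }s.
\]
Then every sufficiently large $N$ in this class equals $b(\nu,s)+gv$ for some $\nu$, $s$ and an integer $0\le v<2^{D\nu}$.
\end{lemma}

\begin{proof}
Fix $K\ge1$ with $b(\nu,0)\le K2^{D\nu}$ for all $\nu$. Take $\nu$ maximal with $K2^{D\nu}\le N$, and then $s$ maximal with $b(\nu,s)\le N$. We have $s\ll N^{1/D}\ll2^\nu$, so
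\[
 0\le N-b(\nu,s)<b(\nu,s+1)-b(\nu,s)\ll2^{(D-1)\nu}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

For $r\ge1$, define
\[
 \kappa_r(\xi)=\frac{\partial^r}{\partial z^r}\log\bigl(1+\xi(e^z-1)\bigr)\Big|_{z=0},
 \qquad \psi_r(\xi)=\kappa_r(\xi)+1-\xi .
\]
The first derivative $p(z)$ of the logarithm satisfies $p(0)=\xi$ and $p'=p(1-p)$. Hence
\begin{equation}\label{e:kappa}
 \kappa_1=\xi,\qquad \kappa_{r+1}=\xi(1-\xi)\kappa_r' .
\end{equation}
In particular $\kappa_r\in\Z[\xi]$ and $\kappa_r'(1)=(-1)^{r-1}$. Also $\kappa_r(1)=0$ for $r\ge2$, and $\psi_2=1-\xi^2$.

The following lemma lets us multiply switches.

\begin{lemma}\label{l:product}
Let $r\ge2$ and $\ell\ge1$, and let $\cX_1,\dots,\cX_r$ be switches of total size $s$ and depth at most $h$. There is a switch $\cX$ of size $O_{r,\ell}(s+1)$ and depth at most $h+\ell$ with
\[
 L_\cX=\bigl(\kappa_r(q^\ell)+O(x)\bigr)\prod_{i=1}^rL_{\cX_i},\qquad
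 \Phi_\cX=\bigl(\psi_r(q^\ell)+O(x)\bigr)\prod_{i=1}^rL_{\cX_i}.
\]
\end{lemma}

\begin{proof}
For $\eta\in\{+,-\}^r$ consider the tree $\tau^\ell(\cX_1^{\eta_1}+\dots+\cX_r^{\eta_r})$. Put it in $\cX^+$ if $\eta$ has an even number of minus signs, and in $\cX^-$ otherwise. Iterating Lemma~\ref{l:rules} gives $H_1,H_2\in\Q[q][[x,z]]$ such that, for every forest $\cF$,
\[
 L_{\tau^\ell(\cF)}=H_1(x,L_\cF),\qquad C_{\tau^\ell(\cF)}=C_\cF+H_2(x,L_\cF),
\]
where
\[
 H_1(0,z)=\log\bigl(1+q^\ell(e^z-1)\bigr),\qquad H_2(0,z)=(1-q^\ell)(e^z-1).
\]
In the alternating sum over $\eta$, the terms $C_\cF$ cancel, because $C$ is additive and $r\ge2$. What remains of $H_j$ is its $r$-fold difference in $z$ with steps $L_{\cX_1},\dots,L_{\cX_r}$, taken at a point which is $O(x)$. By Taylor's formula this equals $(\partial_z^rH_j(0,0)+O(x))\prod_iL_{\cX_i}$.
\end{proof}

Our basic switches are $\cP_e=(P_e,P_{e-1})$ for $e\ge1$. They satisfy
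\begin{equation}\label{e:basic}
 L_{\cP_e}=q^ex+O(x^2).
\end{equation}
Let $\fa_k$ be the ideal of $\Z[q]$ generated by the polynomials $q^k\psi_k(q^\ell)$ with $\ell\ge1$.

\begin{lemma}\label{l:ideal}
We have $\fa_2=q^2(1-q^2)\Z[q]$. For $k\ge3$, the ideal $\fa_k\Q[q]$ is generated by $q^k(1-q)$ if $k$ is even, and by $q^k(1-q)^2$ if $k$ is odd. Hence $\Lambda_f$ vanishes on $\fa_k$ if and only if $f$ is $k$-degenerate.
\end{lemma}

\begin{proof}
The case $k=2$ is clear, so let $k\ge3$. By \eqref{e:kappa} and Rolle's theorem, $\kappa_k$ has degree $k$, leading coefficient $\pm(k-1)!$, and $k$ distinct zeros in $[0,1]$, including $0$ and $1$.

Let $\zeta$ be a common zero of the polynomials $\psi_k(q^\ell)$. Since $\psi_k(0)=1$ and $\psi_k$ has finitely many zeros, $\zeta$ is a root of unity. If $\zeta\ne1$, some power $\omega$ of $\zeta$ has non-positive real part, and so has distance at least $1$ from $[0,1]$. Then $|\kappa_k(\omega)|\ge(k-1)!\,|\omega-1|>|\omega-1|$, contradicting $\psi_k(\omega)=0$.

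It remains to find the order of vanishing at $1$, which is the same for every $\ell$. We have $\psi_k(1)=0$ and $\psi_k'(1)=(-1)^{k-1}-1$. Also $\psi_k''(1)=\kappa_k''(1)\ne0$, since all zeros of $\kappa_k''$ lie in $(0,1)$. So the order is $1$ for even $k$ and $2$ for odd $k$.
\end{proof}

For $g\in\N$ and $Q=k!\,g$, the binomial theorem gives
\begin{equation}\label{e:copies}
 A_{Q\cF}\equiv1,\qquad C_{Q\cF}\equiv0\pmod{(g,x^{k+1})}
\end{equation}
for every forest $\cF$, where $Q\cF$ consists of $Q$ copies of $\cF$.

\begin{proposition}\label{p:class}
Let $f\colon\N\to\Q_{\ge0}$, let $g$ be a positive element of $\Lambda_f(\fa_k)$, and let $T_0$ be a tree. Then $\cT_{k,f}$ contains every sufficiently large element of $W_{k,f}(T_0)+g\Z$.
\end{proposition}

\begin{proof}
Write $g$ as a finite sum of terms $\pm\Lambda_f(q^e\psi_k(q^\ell))$ with $e\ge k$. Given $h_1,\dots,h_k\in\N$, apply Lemma~\ref{l:product} for each term to the switches $h_1\cP_{e-k+1},h_2\cP_1,\dots,h_k\cP_1$, and add the results with the corresponding signs. By \eqref{e:basic} and Lemma~\ref{l:effect}, we obtain a switch of bounded depth and size $O(h_1+\dots+h_k)$ which increases $W_{k,f}$ by exactly $gh_1\cdots h_k$ wherever it is applied.

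In particular, for each $i\ge0$ there is a switch of size $O(2^{i/k})$ which increases $W_{k,f}$ by $2^ig$. Let $\cG_\nu$ be the union of the negative sides of these switches for $0\le i<k\nu$, so that $|\cG_\nu|\ll2^\nu$. If a tree contains $\cG_\nu$ among the branches at its root, we can increase its index by $gv$ for any integer $0\le v<2^{k\nu}$.

Since $g\ne0$, there is $d_0\ge k$ with $f(d_0)>0$. All the trees used here have bounded diameter and so involve only finitely many values of $f$. After scaling $f$, we may assume that these values and $g$ are integers. Write $T_0=\tau(\cF_0)$, let $Q=k!\,g$, and put
\[
 b(\nu,s)=W_{k,f}\bigl(\tau(\cF_0+Q\cG_\nu+QsP_{d_0-k+1})\bigr).
\]
By \eqref{e:copies} and Lemma~\ref{l:rules}, $b(\nu,s)\equiv W_{k,f}(T_0)\pmod g$.

The two upper bounds of Lemma~\ref{l:climb} hold with $D=k$, because the weights involved are bounded. For the lower bound, choose $k$ of the $Qs$ added paths, and take the far end of one and the near ends of the others. This set has Steiner distance $d_0$, so $b(\nu,s)\ge\binom{Qs}k$. Lemma~\ref{l:climb} now gives the result.
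\end{proof}

\begin{remark}
For the Harary index, $\Lambda_f(\fa_2)$ contains $\frac12-\frac1{2m}$ for every $m$, and is therefore all of $\Q$. Taking $T_0$ to be a single vertex, we find that for each $m$, every sufficiently large multiple of $1/m$ is the Harary index of a tree.
\end{remark}

We next remove the congruence condition when $k\ge3$.

\begin{lemma}\label{l:local}
Let $k\ge3$, and suppose that $f\colon\N\to\N_0$ is not eventually constant modulo any prime. Then $W_{k,f}$ takes every residue modulo every $g\in\N$.
\end{lemma}

\begin{proof}
Put $r=k-1\ge2$. The polynomials $u$ for which some switch has $L=ux^r+O(x^{r+1})$ form an additive group. By \eqref{e:basic} and Lemma~\ref{l:product} with $r$ factors, this group contains $q^r\kappa_r(q)\Z[q]$. Applying the lemma $r-1$ times with two factors, and using $\kappa_2(q)=q(1-q)$, we see that it also contains $q^{2r-1}(1-q)^{r-1}\Z[q]$. The polynomial $\kappa_r(q)/(1-q)$ equals $\pm1$ at $q=1$, so it is invertible modulo every power of $1-q$ in $\Z[q]$. Hence the group contains $u=q^{2r-1}(1-q)$. Fix a switch $\cX$ for this $u$.

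By \eqref{e:basic}, for any $w\in q\Z[q]$ there is a switch $\cY$ with $L_\cY=wx+O(x^2)$. Let $Q=k!\,g$, and form the forests $\cF=\cX^++(Q-1)\cX^-$ and $\cG=\cY^++(Q-1)\cY^-$. By \eqref{e:copies}, modulo $(g,x^{k+1})$ we have
\[
 A_\cF\equiv1+ux^{k-1}+u'x^k,\qquad A_\cG\equiv1+wx+\cdots
\]
for some $u'\in\Z[q]$. Since $2(k-1)>k$, it follows that $A_\cF^s\equiv1+s(A_\cF-1)$ for all $s\ge0$. Lemma~\ref{l:rules} now gives
\[
 W_{k,f}\bigl(\tau(s\cF+\cG)\bigr)\equiv W_{k,f}\bigl(\tau(\cG)\bigr)+s\bigl(\beta+\Lambda_f(uw)\bigr)\pmod g,
\]
where the integer $\beta=\Lambda_f(u+u'+[x^k]C_\cF)$ does not depend on $w$. As $w$ varies, $\Lambda_f(uw)$ runs through the group generated by the differences $f(d)-f(d+1)$ with $d\ge2r$. By hypothesis this group is $\Z$. Choose $w$ with $\beta+\Lambda_f(uw)=1$, and let $s$ vary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:ideal}, $\Lambda_f(\fa_k)=g\Z$ for some $g\in\N$. The congruence condition is clearly necessary. Its sufficiency follows from Proposition~\ref{p:class}, applied to one tree from each residue class that occurs. Part (2) then follows from Lemma~\ref{l:local}.

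For $k=2$, Lemma~\ref{l:ideal} gives the stated value of $g$. A tree with colour classes of sizes $a$ and $b$ has $\binom a2+\binom b2$ pairs at even distance, $a+b-1$ pairs at distance one, and $ab-(a+b-1)$ pairs at a larger odd distance. So its index is congruent to the right-hand side of \eqref{e:local2}. That expression is periodic modulo $g$ in $a$ and $b$, and all $a,b\ge1$ occur for double stars. This proves (1).
\end{proof}

\section{Switches for subcubic trees}\label{s:switch}

Call a rooted tree \emph{binary} if each vertex has at most two children. Binary trees are subcubic, and a subcubic tree is binary when rooted at a leaf. From now on we substitute $q=1+y$ and work in $\Q[[x,y]]$, with maximal ideal $\fm=(x,y)$. Then
\[
 M_{k,j}(T)=[x^ky^j]B_T .
\]
The aim of this section is the following proposition.

\begin{proposition}\label{p:switch}
Let $(k,j)$ be a regular pair and let $D=k+j$. There are $F\in\N$ and switches $\cX(t)$, for $t\in\N$, of size $O(t)$ and with each side a single binary tree, such that applying $\cX(t)$ to any tree
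\begin{enumerate}
\item increases $M_{k,j}$ by exactly $Ft^D$;
\item preserves $M_{k',j'}$ for every other regular pair with $k'+j'=D$;
\item preserves the number of vertices, and every $M_{k',j'}$ with $k'+j'<D$.
\end{enumerate}
\end{proposition}

A sequence $G(t)\in\Q[[x,y]]$, indexed by $t\in\N$, is \emph{tame} if each coefficient $[x^iy^j]G(t)$ is a polynomial in $t$ of degree at most $i+j$. Its \emph{symbol} is
\[
 \sigma(G)=\sum_{i,j}\bigl([t^{i+j}x^iy^j]G\bigr)x^iy^j .
\]
Tame sequences form a ring, and $\sigma$ is a ring homomorphism which kills the constant sequences $x$ and $y$. Substituting tame sequences without constant term into a power series gives a tame sequence, and $\sigma$ commutes with such substitutions.

A \emph{family} is a sequence of binary trees $R(t)$ with $O(t)$ vertices for which $A_{R(t)}$ and $C_{R(t)}$ are tame. If $R(t)$ is a family, then so is $R(it)$ for each fixed $i\in\N$.

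\begin{lemma}\label{l:blowup}
Let $R$ be a binary tree. Let $R[t]$ be obtained by replacing each vertex by a path with $t$ vertices, with the children attached at its lower end. Then $R[t]$ is a family.
\end{lemma}

\begin{proof}
By induction, it suffices to show that if $A_\cF$ and $C_\cF$ are tame for a sequence of forests $\cF=\cF(t)$, then the same holds for $\tau^t(\cF)$. Put $\lambda=(1+x)(1+y)$ and $a_i=A_{\tau^i(\cF)}-1$. Lemma~\ref{l:rules} gives
\[
 a_t=\lambda^ta_0+qx\sum_{i<t}\lambda^i,\qquad
 C_{\tau^t(\cF)}=C_\cF-y\sum_{i<t}\bigl(x+(1+x)a_i\bigr).
\]
The series $\lambda^t$, $\sum_{i<t}\lambda^i$ and $\sum_{i'<i<t}\lambda^{i'}$ equal $\sum_{m\ge0}\binom t{m+e}(\lambda-1)^m$ with $e=0,1,2$ respectively. Here $\lambda-1\in\fm$, and in the formulas above each of these series occurs multiplied by an element of $\fm^e$. So both expressions are tame.
\end{proof}

The regular pairs arise from the next lemma.

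\begin{lemma}\label{l:symbol}
Let $D\ge3$. The functions $R\mapsto[x^ky^j]\sigma(\Phi_R)$ on families, indexed by the regular pairs with $k+j=D$, are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Let $R_0$ be the complete binary tree of height $h$, which has $\mu=2^{h+1}-1$ vertices. Let $\ell=h^2$ and consider the family $R=(\tau^\ell(R_0))[t]$. Call its top $\ell t$ vertices the stem. We let $h\to\infty$, keeping $i\ge1$ and $j\ge0$ fixed.

Every $i$-set $S$ has $d(S\cup\{\rho\})\le(\ell+i(h+1))t$. All but a proportion $o(1)$ of these sets avoid the stem, and then $d(S\cup\{\rho\})\ge\ell t$ and $d(S)\le i(h+1)t$. Therefore
\[
 [x^iy^j]\sigma(A_R)=(1+o(1))\frac{\mu^i\ell^j}{i!\,j!},\qquad
 [x^iy^j]\sigma(B_R)=o(\mu^i\ell^j)\quad\text{if }j\ge1 .
\]
Since $\Phi=\log A-(A-1)+B$, for $j\ge1$ we obtain
\begin{equation}\label{e:symbol}
 [x^ky^j]\sigma(\Phi_R)=(\gamma_{k,j}+o(1))\mu^k\ell^j,
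\end{equation}
where
\[
 \gamma_{k,j}=[x^ky^j]\Bigl(\log\bigl(1+e^y(e^x-1)\bigr)-e^y(e^x-1)\Bigr).
\]
Now
\[
 \log\bigl(1+e^y(e^{-x}-1)\bigr)=-x-\sum_{m\ge1}\frac{(e^x-1)^m(e^y-1)^m}m .
\]
Let $c_{k,j}$ be $k!\,j!$ times the coefficient of $x^ky^j$ in the sum over $m$. Then
\[
 k!\,j!\,\gamma_{k,j}=(-1)^{k-1}c_{k,j}-1 .
\]
The term $m=1$ contributes $1$ to $c_{k,j}$, no term contributes a negative amount, and the term $m=2$ contributes a positive amount if $k,j\ge2$. So $\gamma_{k,j}\ne0$ for every regular pair. As $\mu/\ell\to\infty$, in any non-trivial linear combination of the expressions \eqref{e:symbol} with $k+j=D$ the term with the largest $k$ dominates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:switch}]
We consider switches $\cX=\cX(t)$ whose two sides are families. Call $\sigma(\Phi_\cX)$ the symbol of $\cX$, and say that $\cX$ has \emph{order} $s$ if $L_\cX,C_\cX\in\fm^s$ for all $t$. Every such switch has order $1$. Define
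\[
 \cX\oplus\cY=\bigl(\tau(\cX^++\cY^+),\,\tau(\cX^-+\cY^-)\bigr),
\]
whose sides are again families. With $z=L_\cF+\log(1+x)$, Lemma~\ref{l:rules} reads
\[
 L_{\tau(\cF)}=z+\log\bigl(1+y(1-e^{-z})\bigr),\qquad C_{\tau(\cF)}=C_\cF-y(e^z-1).
\]
Taking differences, we find tame sequences $G_1,G_2$ such that
\[
 L_{\cX\oplus\cY}=(1+yG_1)(L_\cX+L_\cY),\qquad
 C_{\cX\oplus\cY}=C_\cX+C_\cY+yG_2(L_\cX+L_\cY).
\]
This has two consequences.
\begin{itemize}
\item[(a)] Symbols add under $\oplus$.
\item[(b)] If $\cX$ and $\cY$ have order $s$, then so does $\cX\oplus\cY$, and the homogeneous parts of degree $s$ of $L$ and of $C$ add exactly.
\end{itemize}

Pairing a family with the one-vertex tree gives a switch with the same symbol as the family. By (a) and Lemma~\ref{l:symbol}, some switch therefore has a symbol in which the coefficient of $x^ky^j$ is a positive integer $F_0$, while the coefficients at the other regular pairs of degree $D$ vanish.

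Given a switch $\cX$, let $\cX'(t)$ be the $\oplus$-sum, in any fixed order, of $\binom Di$ copies of $(-1)^{D-i}\cX((i+1)t)$ for each $0\le i\le D$. For a polynomial $p$ of degree at most $D$,
\[
 \sum_{i=0}^D(-1)^{D-i}\binom Di\,p((i+1)t)=D!\,t^D\,[t^D]p .
\]
By (a), passing from $\cX$ to $\cX'$ multiplies the degree-$D$ part of the symbol by $D!$. By (b) and tameness, if $\cX$ has order $s<D$, then $\cX'$ has order $s+1$. If $\cX$ has order $D$, then so does $\cX'$, and the degree-$D$ part of $\Phi_{\cX'(t)}$ is exactly $t^D$ times the degree-$D$ part of the symbol of $\cX'$.

Perform this operation $D$ times, starting from the switch found above. The resulting switch has order $D$, so by Lemma~\ref{l:effect} it changes $B$ by $\Phi_\cX$ modulo $\fm^{D+1}$. It has the required properties with $F=(D!)^DF_0$.
\end{proof}

\section{Proofs of Theorem~\ref{t:subcubic}(1),(2) and Theorem~\ref{t:joint}}\label{s:subcubic}

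Fix $D$. Say that two forests are \emph{congruent modulo $m$} if their pairs $(A,C)$ agree in the finite ring $\Z[x,y]/((m)+(x,y)^{D+1})$. By Lemma~\ref{l:rules}, congruence is compatible with $+$ and $\tau$. Congruent trees have the same $M_{k,j}$ modulo $m$ whenever $k+j\le D$.

For a forest $U$, put $\tau_U(\cF)=\tau(\cF+U)$. If $R$ and $U$ are binary trees, then so is $\tau_U(R)$.

\begin{lemma}\label{l:period}
For each $m$ there is $Q=Q(m)\in\N$ such that:
\begin{enumerate}
\item $\tau_U^Q(\cF)$ is congruent to $\cF$ modulo $m$ for all forests $U$ and $\cF$;
\item every rooted tree is congruent modulo $m$ to a binary tree with the same number of vertices modulo $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operation $\tau_U$ acts on pairs by
\[
 (A,C)\longmapsto(1+qZ,\;C+C_U-yZ),\qquad Z=(1+x)A_UA-1 .
\]
Since $q$, $1+x$ and $A_U$ are units, this is a permutation of a finite set which does not depend on $U$. Let $Q$ be the factorial of the size of that set. This proves (1).

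For (2), suppose that the children of some vertex form a forest $\cF+R$, where $R$ is a tree and $\cF$ has at least two trees. Replace $\cF$ by the single tree $\tau^Q(\cF)$, which is congruent to it by (1). This adds $Q$ vertices and reduces the total number of children in excess of two. Repeat until the tree is binary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subcubic}(1)]
Let $j=\deg f$ and write $f(d)=\sum_{i=0}^jc_i\binom di$, where the $c_i$ are integers and $c_j>0$. The pair $(k,j)$ is regular. With $D=k+j$ and $g=c_jF$, the switch $\cX(t)$ of Proposition~\ref{p:switch} increases $W_{k,f}$ by exactly $gt^D$.

Let $U_\nu$ be a binary tree formed by hanging from a path $2^D$ copies of $\cX^-(2^e)$ for each $0\le e<\nu$. Then $|U_\nu|\ll2^\nu$. Using expansions in base $2^D$, we can increase the index of a binary tree having $U_\nu$ as a branch by $gv$, for any integer $0\le v<2^{D\nu}$, and the tree stays binary.

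Consider a residue class modulo $g$ which meets $\cT_{k,f}$. By Lemma~\ref{l:period}(2), it contains $W_{k,f}(T_0)$ for some binary tree $T_0$. Let $Q=Q(g)$ and
\[
 b(\nu,s)=W_{k,f}\bigl(\tau^{Qs}\tau_{U_\nu}^Q(T_0)\bigr).
\]
These numbers all lie in the given class, by Lemma~\ref{l:period}(1). The upper bounds in Lemma~\ref{l:climb} follow from the trivial estimate. The lower bound holds because $f\ge0$ on $\N$ and the added path contains $\gg s^k$ sets of size $k$ with Steiner distance $\gg s$. So every large integer in the class lies in $\cS_{k,f}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subcubic}(2)]
The only linear polynomial satisfying the hypotheses is $f(d)=d$. Outside the stated exception, part (1) therefore applies and $f$ is not $k$-degenerate. It suffices to show that $\cT_{k,f}$ is cofinite.

An integer-valued polynomial is periodic on $\Z$ modulo every integer. If $f$ were eventually constant modulo a prime $p$, then all its values would be congruent to $f(0)=0$, contrary to hypothesis. So for $k\ge3$ we may apply Theorem~\ref{t:main}(2).

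For $k=2$, take $g$ as in Theorem~\ref{t:main}(1). By periodicity, $f(d+2)\equiv f(d)\pmod g$ for every integer $d$. Thus $f(2)\equiv0$ and $f(3)\equiv f(1)$. Moreover $f(1)$ is coprime to $g$, since every value of $f$ is congruent to $0$ or $f(1)$. Condition \eqref{e:local2} becomes $N\equiv f(1)ab\pmod g$, which is always soluble.
\end{proof}

We turn to Theorem~\ref{t:joint}. Let $D$ be the largest value of $k+j$ on $\cJ$.

\begin{proposition}\label{p:adjust}
There is $m\in\N$ with the following property. For every $\eta>0$ there is $c>0$ such that, for all large $n$, there is a binary tree $U$ with $|U|\le\eta n$ as follows. If $T$ is an $n$-vertex binary tree having $U$ as a branch, and
\[
 \bv\equiv\bM(T)\pmod m,\qquad \|\bv-\bM(T)\|_n\le c,
\]
then $\bv$ is the moment vector of an $n$-vertex binary tree.
\end{proposition}

\begin{proof}
List $\cJ$ as $p_1,\dots,p_r$ so that the degrees $D_i$, the sums of the entries of $p_i$, are non-decreasing. Let $\cX_i(t)$ and $F_i$ be given by Proposition~\ref{p:switch}. Define, working downwards,
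\[
 m_{r+1}=1,\qquad Q_i=Q(m_{i+1}),\qquad m_i=Q_iF_im_{i+1},
\]
and let $m=m_1$.

A \emph{block} of type $i$ and scale $t$ is a path segment with $Q_i$ vertices, each carrying a copy of the same side of $\cX_i(t)$. To \emph{flip} it is to replace all these copies by the other side. A flip changes $M_{p_i}$ by $\pm Q_iF_it^{D_i}$, and preserves $M_{p_1},\dots,M_{p_{i-1}}$ and the number of vertices. By Lemma~\ref{l:period}(1), it also preserves every coordinate of $\bM$ modulo $m_{i+1}$.

Choose positive constants $\eta_r,\eta_{r-1},\dots,\eta_1,c$ in this order, each sufficiently small in terms of $\eta$ and those chosen before it. Take $\nu_i$ with $\eta_in/2<2^{\nu_i}\le\eta_in$. Form $U$ by concatenating, for each $i$, each $0\le e<\nu_i$ and each of the two sides, $2^{D_i}$ blocks of type $i$ and scale $2^e$. The blocks of type $i$ occupy $O(\eta_in)$ vertices, so $|U|\le\eta n$.

We correct the coordinates $p_1,\dots,p_r$ in turn, using only blocks of type $i$ at stage $i$. At the start of stage $i$, the error in coordinate $p_i$ is a multiple of $m_i$, and hence of $Q_iF_i$. By the trivial estimate, its size is
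\[
 O\bigl((c+\eta_1+\dots+\eta_{i-1})n^{D_i}\bigr),
\]
which is less than $2^{D_i\nu_i}$. It can therefore be removed exactly by flipping blocks of type $i$, and this does not disturb the earlier coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:joint}]
Take $m$ from Proposition~\ref{p:adjust}, and let $Q=Q(m)$ and $g=mQ$. By Lemma~\ref{l:period}(2), we may fix a finite list of binary trees, the \emph{seeds}, such that every rooted tree is congruent modulo $m$ to a seed with the same number of vertices modulo $Q$.

Let $\eta$ be small in terms of $\varepsilon$, and take $U$ and $c$ from Proposition~\ref{p:adjust}. Root $T$ at a leaf, and successively delete $\lceil2\eta n\rceil$ childless vertices to obtain $T'$. Let $V=\tau(T'+U)$, and let $V'$ be a seed corresponding to $V$. For each seed $T_0$ with $|T_0|\equiv n\pmod Q$, form the binary tree
\[
 T_1=\tau^s\,\tau_V\,\tau_{V'}^{Q-1}(T_0),
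\]
with $s$ chosen so that $|T_1|=n$. This is possible for large $n$. Counting vertices shows that $Q\mid s$, so $T_1$ is congruent to $T_0$ modulo $m$ by Lemma~\ref{l:period}(1).

The trees $T_1$ arising from different seeds have a common subtree with $n-O(1)$ vertices. Their moment vectors therefore differ by $O(1/n)$ in the norm $\|\cdot\|_n$. Let $T^*$ be any one of them. It shares the subtree $T'$ with $T$, which gives (1).

The condition in (2) is plainly necessary. Suppose that it holds and that $\|\bv-\bM(T^*)\|_n\le c/2$. Then some seed gives a tree $T_1$ with $\bv\equiv\bM(T_1)\pmod m$ and $\|\bv-\bM(T_1)\|_n\le c$. Proposition~\ref{p:adjust} realises $\bv$, which proves (2) with $c/2$ in place of $c$.

For the last assertion, the upper bound holds because $0\le M_{k,j}\le n^{k+j}$. The lower bound follows by counting the vectors in (2) which are congruent to $\bM(T^*)$ modulo $g$.
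\end{proof}

\section{Proof of Theorem~\ref{t:subcubic}(3)}\label{s:odd}

Here $k\ge3$ is odd and the index is a sum over edges, so we can adapt the multi-scale construction of \cite[\S4]{BM}. We use the following facts from \cite[\S2 and \S6]{BM}. Put
\[
 F(z)=\binom{n-1}k-\binom zk-\binom{n-z}k,\qquad g_n=\gcd\{F(z):z\in\Z\}.
\]
If $T$ has $n$ vertices, and deleting the edge $e$ leaves a component with $m_e$ vertices, then
\[
 \SW_k(T)=(n-1)\binom{n-1}{k-1}+\sum_eF(m_e).
\]
This number is divisible by $g_n$, and $n^k\ll\SW_k(T)\ll n^{k+1}$ for $n\ge k$. The polynomial $F$ has degree $k-1$, its $(k-1)$th difference is $-(n-k+1)$, and all values of $k!F$ are divisible by $n-k+1$. In particular $g_n\asymp n$.

We also use a consequence of Ford's estimates \cite{Ford}, proved in \cite[\S6]{BM}. For $0<\gamma<1/2$ and $K>0$, the integers $N$ with a divisor in $[N^\gamma(\log N)^{-K},N^\gamma(\log N)^K]$ have density zero.

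\begin{proposition}\label{p:odd}
There are $c,C>0$ such that, for large $n$, every multiple of $g_n$ in $[Cn^k\log n,\,cn^{k+1}]$ equals $\SW_k(T)$ for an $n$-vertex subcubic tree $T$.
\end{proposition}

\begin{proof}
Note that $F(1)=0$. For $m\ge2$, replacing a branch $\tau(P_{m-1}+P_1)$ by $P_{m+1}$ therefore changes $\SW_k$ by $F(m)$.

Let $H$ be a large constant, and let $\mathcal M$ consist of the numbers $1+i$ and $1+iH$ with $1\le i\le k$. Take $\lceil\eta n\rceil$ branches of each of the two shapes for every $m\in\mathcal M$. Here $\eta=c_k/H$, with $c_k>0$ small enough that these branches, together with a balanced binary tree carrying them, have at most $n/2$ vertices. In any $n$-vertex tree containing these branches, we can change $\SW_k$ by
\begin{equation}\label{e:toggle}
 \sum_{m\in\mathcal M}z_mF(m)\qquad\text{for any integers }|z_m|\le\eta n .
\end{equation}

We claim that \eqref{e:toggle} represents every multiple $R$ of $g_n$ with $|R|\le c_1n^k$, for a small $c_1>0$. The values $F(1),\dots,F(k)$ generate $g_n\Z$. So, using coefficients less than $k!$, we may first make the remainder divisible by $n-k+1$; this changes it by $O(n^{k-1})$.

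For $1\le j\le k-1$ and $h\in\{1,H\}$, let $\Delta_h^j$ denote the $j$-fold difference with step $h$. The number $u_j(h)=k!\,|\Delta_h^jF(1)|$ is a multiple of $n-k+1$, and $u_j(h)\asymp h^jn^{k-j}$ for large $n$, with constants depending only on $k$. Divide with remainder successively by
\[
 u_1(1),\ u_2(H),\ u_2(1),\ \dots,\ u_{k-1}(H),\ u_{k-1}(1),\ n-k+1 .
\]
The last remainder is zero, and every quotient is $O(c_1n+n/H^2+H^k)$. Taking $H$ large and then $c_1$ small keeps all the coefficients $z_m$ below $\eta n$ in absolute value. This proves the claim.

Now complete the tree carrying the branches to an $n$-vertex binary tree $T_0$ of depth $O(\log n)$, by adding a second balanced binary tree. For $0\le s\le\varepsilon n$, obtain $T_s$ by successively deleting $s$ leaves of this second tree and attaching a path with $s$ vertices at the root. Then
\[
 \SW_k(T_0)\ll n^k\log n,\qquad
 |\SW_k(T_{s+1})-\SW_k(T_s)|\ll n^{k-1}(s+\log n),
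\]
and $\SW_k(T_{\lfloor\varepsilon n\rfloor})\gg_\varepsilon n^{k+1}$. If $\varepsilon$ is small, every number in the stated interval is thus within $c_1n^k$ of some $\SW_k(T_s)$, and the claim finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subcubic}(3)]
Suppose that a large integer $N$ is the index of an $n$-vertex tree but of no subcubic tree. By Proposition~\ref{p:odd}, either $n^k\ll N\ll n^k\log n$ or $N\asymp n^{k+1}$. The divisor $g_n\asymp n$ of $N$ then lies within a factor $\log N$ of $N^{1/k}$ or of $N^{1/(k+1)}$. Such integers $N$ have density zero.
\end{proof}

\section{Proof of Theorem~\ref{t:hosoya}}\label{s:hosoya}

Every $2\le j\le2r-2$ can be written as $e+e'$ with $1\le e,e'\le r-1$. Apply Lemma~\ref{l:product} with $\ell=1$ to $h\cP_e$ and $h'\cP_{e'}$. We obtain a switch of depth at most $r$ and size $O(h+h')$ which adds exactly
\[
 hh'\,q^j(1-q^2)
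\]
to the Hosoya polynomial $[x^2]B=\sum_dN_dq^d$, and preserves the number of vertices.

Let $\eta$ be small in terms of $\varepsilon$. Take $hh'$ to run through powers of two, as in Proposition~\ref{p:class}, and use both signs. This gives a forest $\cG$ of depth at most $r$, with $|\cG|\le\eta n$, whose presence at the root allows us to add any polynomial
\begin{equation}\label{e:hosoya}
 \sum_{j=2}^{2r-2}z_jq^j(1-q^2),\qquad z_j\in\Z,\quad |z_j|\le c_1n^2,
\end{equation}
where $c_1=c_1(r,\eta)>0$.

Root $T$ at a central vertex, so that all vertices are within distance $r$ of the root. Successively delete $\lceil4\eta n\rceil$ childless vertices. Then attach at the root the forest $\cG$, a new child carrying $\lceil\eta n\rceil$ leaves, and enough further leaves (at least $\eta n$) to restore the number of vertices to $n$. Call the result $T^*$. Its distance distribution is within $O(\eta n^2)$ of that of $T$. Let $a^*$ be the size of the colour class of its root.

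Let $\bv$ be $n$-admissible with parameter $a$, and suppose that $\|\bv-\bN(T^*)\|_\infty\le cn^2$. Then
\[
 \bigl|(a-n/2)^2-(a^*-n/2)^2\bigr|=|a(n-a)-a^*(n-a^*)|\le rcn^2 .
\]
After replacing $a$ by $n-a$ if necessary, we have $|a-a^*|\le\sqrt{rc}\,n$. If $c$ is small, we can move $|a-a^*|$ of the added leaves between the root and its new child, so as to obtain a tree $T'$ with a colour class of size $a$. Each move changes each $N_d$ by at most $n$.

The polynomial $\sum_{d=2}^{2r}(v_d-N_d(T'))q^d$ now vanishes at $q=1$ and at $q=-1$, and its coefficients are $O(\sqrt c\,n^2)$. For small $c$ it therefore has the form \eqref{e:hosoya}, and so $\bv$ is realised.

Finally, an $n$-admissible vector is determined by $a$ and the $2r-3$ entries $v_4,\dots,v_{2r}$. This gives the upper bound $O(n^{4r-5})$. For the lower bound, let $c'$ be small, let $a$ vary within $c'n$ of $a^*$, and let each of these entries vary within $c'n^2$ of its value for $T^*$. We obtain $\gg n^{4r-5}$ distinct admissible vectors within $cn^2$ of $\bN(T^*)$. \qed

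\section{Concluding remarks and open problems}\label{s:further}

Theorems~\ref{t:joint} and~\ref{t:hosoya} control the arithmetic of the simultaneous inverse problem on a dense open subset of the feasible region. They do not describe that region.

\begin{problem}
Determine the set of limit points of $\bN(T)/|T|^2$ over trees of diameter at most $2r$. Is admissibility sufficient, for large $n$, on every compact subset of its relative interior?
\end{problem}

For $k\ge3$, we have not determined $\cT_{k,f}$ for all $k$-degenerate weights. These indices are linear combinations of $\binom nk$, the number of $k$-vertex subtrees and, for odd $k$, the index $\SW_k$. On subcubic trees our method needs a polynomial weight. Some restriction is necessary there, since a weight that grows quickly enough gives a set of values of density zero.

\begin{problem}
For which weights $f$ is $\cT_{k,f}\setminus\cS_{k,f}$ finite?
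\end{problem}

All our constructions are effective, but the thresholds they give are large, and we make no progress on the two quantitative problems posed in \cite{BM}. The method also depends on the index growing polynomially on the trees used. It does not apply to the number of independent sets, for which Linek's inverse problem \cite{Linek} remains open; see \cite{CHP} for recent progress.

\begin{thebibliography}{99}

\bibitem{BM} A.~Beker and R.~Mrazovi\'c, \emph{The inverse problem for the Steiner--Wiener index of trees}, arXiv:2607.20383 (2026).

\bibitem{BS} C.~Bernert and J.~Shaw, \emph{The inverse problem for the Steiner--Wiener index via additive number theory}, arXiv:2603.17559 (2026).

\bibitem{CHP} S.~H.~Chan, S.~Heilman and G.~Panova, \emph{Independent sets and continued fractions}, arXiv:2604.19094 (2026).

\bibitem{Ford} K.~Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

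\bibitem{Goldman} D.~Goldman, S.~Istrail, G.~Lancia, A.~Piccolboni and B.~Walenz, \emph{Algorithmic strategies in combinatorial chemistry}, Proc. 11th ACM--SIAM Symposium on Discrete Algorithms (2000), 275--284.

\bibitem{Hosoya} H.~Hosoya, \emph{On some counting polynomials in chemistry}, Discrete Appl. Math. \textbf{19} (1988), 239--257.

\bibitem{Law} H.-F.~Law, \emph{On the number of independent sets in a tree}, Electron. J. Combin. \textbf{17} (2010), N18.

\bibitem{LMG} X.~Li, Y.~Mao and I.~Gutman, \emph{The Steiner Wiener index of a graph}, Discuss. Math. Graph Theory \textbf{36} (2016), 455--465.

\bibitem{Lin} F.~Lin, \emph{Reconstructing trees from three-dimensional marginals of random subtree lengths}, arXiv:2612.02091 (2026).

\bibitem{Linek} V.~Linek, \emph{Bipartite graphs can have any number of independent sets}, Discrete Math. \textbf{76} (1989), 131--136.

\bibitem{SWW} N.~Schmuck, S.~Wagner and H.~Wang, \emph{Greedy trees, caterpillars, and Wiener-type graph invariants}, MATCH Commun. Math. Comput. Chem. \textbf{68} (2012), 273--292.

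\bibitem{Wagner} S.~Wagner, \emph{A class of trees and its Wiener index}, Acta Appl. Math. \textbf{91} (2006), 119--132.

\bibitem{WagnerEven} S.~Wagner, \emph{Almost all trees have an even number of independent sets}, Electron. J. Combin. \textbf{16} (2009), R93.

\bibitem{WWY} S.~Wagner, H.~Wang and G.~Yu, \emph{Molecular graphs and the inverse Wiener index problem}, Discrete Appl. Math. \textbf{157} (2009), 1544--1554.

\bibitem{WangYu} H.~Wang and G.~Yu, \emph{All but 49 numbers are Wiener indices of trees}, Acta Appl. Math. \textbf{92} (2006), 15--20.

\bibitem{Wright} E.~M.~Wright, \emph{An easier Waring's problem}, J. London Math. Soc. \textbf{9} (1934), 267--272.

\end{thebibliography}

\end{document}
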